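% Claude. Autonomous unpublished manuscript
\input amstex
\documentstyle{amsppt}
\magnification=1200
\define\op#1{\operatorname{#1}}
\NoRunningHeads
\NoBlackBoxes
\topmatter
\title A Short Proof of the Nilpotent Fiber Bundle Theorem under Local Ricci Bounded Covering Geometry
\endtitle
\enddate
\abstract Let $M$ be a closed manifold with Ricci curvature bounded below, whose unit balls have non-collapsed universal covers. Rong proved that if $M$ is Gromov-Hausdorff close to a manifold $N$ of bounded geometry, then $M$ is a smooth bundle over $N$ with infra-nilmanifold fiber and affine structural group.

We give a short proof based on two formulas. The first produces a metric of small curvature by mollifying the squared distance function on local covers. The second produces a canonical Maurer-Cartan form on a finite cover of each fiber, as the fixed point of a contraction. We do not use the generalized Margulis lemma, approximate groups, the canonical Reifenberg theorem, pseudo-locality, or the Cheeger-Fukaya-Gromov theory. The Gromov-Ruh theorem is proved along the way.
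\endabstract
\endtopmatter
\document

\head 0. Introduction
\endhead

A Riemannian $n$-manifold $M$ has {\it local $(1,v)$-bound Ricci covering geometry} if
$$\op{Ric}_M\ge -(n-1),\qquad \op{vol}(B_1(\tilde x))\ge v>0\quad\text{for all } x\in M,$$
where $\tilde x$ is a lift of $x$ to the Riemannian universal cover of $B_1(x)$. Such a manifold may have tiny volume, but the collapse disappears once short loops are unwound. Throughout, closed manifolds are connected, and GHA stands for Gromov-Hausdorff approximation.

The purpose of this paper is to give a short proof of the nilpotent fiber bundle theorem of Rong (\cite{Ro1}) for these manifolds. Its models are two classical theorems on bounded sectional curvature.

\proclaim{Theorem 0.1} {\rm (Almost flat manifolds, \cite{Gr}, \cite{Ru})} A closed $n$-manifold with $\max|\op{sec}|\cdot\op{diam}^2<\epsilon(n)$ is diffeomorphic to an infra-nilmanifold $\Gamma\backslash\Cal N$ with $[\Gamma:\Gamma\cap\Cal N]\le w(n)$.
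\endproclaim

\proclaim{Theorem 0.2} {\rm (Fibrations, \cite{Fu1,3}, \cite{CFG})} Let $M^n$ and $N$ be closed manifolds with $|\op{sec}|\le1$, $\op{injrad}(N)\ge1$ and $d_{\op{GH}}(M,N)<\epsilon(n)$. Then $M$ is a smooth bundle over $N$ with infra-nilmanifold fiber and affine structural group.
\endproclaim

There are three known ways to carry these results over to Ricci bounded covering geometry.

The first runs the Ricci flow, controls it by Perelman's pseudo-locality theorem on covering spaces, and then quotes Theorem 0.1 or 0.2. This was done in \cite{HKRX} for a non-collapsed universal cover, and in \cite{HW} for local covers under a maximal rank condition. The nilpotent structure comes entirely from the quoted theorems.

The second is that of \cite{Ro1}. It starts from the generalized Margulis lemma of \cite{KW}, and builds a tower of torus bundles by successive blow-ups and by gluing local torus actions. It also uses the results of Huang (\cite{Hu}), who first constructed the bundle map, and whose work rests on the canonical Reifenberg theorem of \cite{CJN}. A related proof of Theorem 0.1 is in \cite{Ro2}.

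The third is due to J. Wang (\cite{Wa1,2}). It obtains a nilpotent model from the structure theorem for approximate groups (\cite{BGT}), and maps to the model by equivariant almost splitting maps, again using the canonical Reifenberg theorem. This method also reaches RCD spaces and singular limits, which we do not consider.

We will prove the two statements below without Theorems 0.1 and 0.2, and without the tools just listed. They are Theorems A and B of \cite{Ro1}; the assertion of the first goes back to \cite{HKRX}.

\proclaim{Theorem A} {\rm (Maximal collapse)} For $n,v>0$ there is $\epsilon(n,v)>0$ with the following property. Let $M$ be a closed $n$-manifold with $\op{Ric}_M\ge-(n-1)$ and $\op{diam}(M)<\epsilon(n,v)$, whose universal cover contains a unit ball of volume $\ge v$. Then $M$ is diffeomorphic to an infra-nilmanifold $\Gamma\backslash\Cal N$ with $[\Gamma:\Gamma\cap\Cal N]\le 3^{n^2}$.
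\endproclaim

\proclaim{Theorem B} {\rm (Nilpotent fiber bundles)} For $n,v>0$ there are $\epsilon(n,v)$, $C(n,v)>0$ with the following property. Let $M$ be a closed $n$-manifold with local $(1,v)$-bound Ricci covering geometry, and let $N$ be a closed manifold with
$$|\op{sec}_N|\le1,\quad \op{injrad}(N)\ge1,\quad d_{\op{GH}}(M,N)<\epsilon\le\epsilon(n,v).$$
Then there is a smooth bundle map $f:M\to N$, with infra-nilmanifold fiber and affine structural group, which is a $C(n,v)\epsilon$-GHA.
\endproclaim

The linear error $C(n,v)\epsilon$ slightly sharpens the error $\Psi(\epsilon|n,v)$ of \cite{Ro1}.

Let us indicate the approach. The Ricci bound serves only to show that local covers are almost Euclidean at all small scales. Suppose that $h$ is a metric of small curvature whose distance approximates that of the given metric $g$ at one scale, and let $S$ be the mollifier of $h$. On local covers put
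$$h'=-\tfrac12\,\partial_1\partial_2\,(S\otimes S)(d_g^2)\big|_{\text{diagonal}}.\tag 0.3$$
Then $h'$ does the same job at a larger scale. The formula involves no choice of charts, so $h'$ descends to $M$ and nothing has to be glued. Starting from $h=g$ at a microscopic scale, we reach a definite scale. Mollifying a GHA now gives a bundle with almost flat fibers.

A commutator argument shows that a finite cover of a fiber has an almost parallel frame. Its eigenforms of small eigenvalue then form a coframe $\theta$, and we solve
$$\omega=\theta+Q(\omega^*c),\qquad P(\omega^*c)=d\theta\tag 0.4$$
for a coframe $\omega$ and structure constants $c$. Here $P$ is the projection to the small eigenspaces and $Q=d^*\Delta^{-1}(1-P)$. The solution is the Maurer-Cartan form of a nilpotent group. Thus the whole group appears at once, however many collapsing scales the fiber has. The solution is also unique, so it varies smoothly with the fiber, and this gives the affine structural group.

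Several of the ideas are borrowed. Lemma 2.1 and its proof are from \cite{HKRX} and \cite{Hu}. Induction on scales is Reifenberg's method, in the intrinsic form of Appendix 1 of \cite{CC2}; the possibility of an equivariant version was raised in \cite{HW}. The mollifier is that of \cite{GW} and \cite{Ka}, and (0.3) is a smoothed polarization identity. The commutator arguments descend from Zassenhaus and Gromov (see \cite{BK}), and the limit pseudo-group from \cite{Fu2}. Correcting an almost parallel frame by an elliptic equation is Ruh's idea (\cite{Ru}; see also \cite{Gh}, \cite{GMR}). Small eigenforms are used to recognize nilmanifolds in \cite{ACGR}, and (0.4) is modeled on Kuranishi's equation (\cite{Ku}). The plan of Section 4 follows \cite{CFG}. Our contribution is the use of (0.3) and (0.4) in place of the machinery above.

The paper is arranged as follows.

Section 1 lists the standard facts that we quote.

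Section 2 divides the proof of Theorem A into three statements.

Section 3 proves these statements and Theorem A.

Section 4 proves Theorem B.

\head 1. Preliminaries
\endhead

We write $C$ for constants depending only on the dimension, $\Psi(\delta)$ for quantities that tend to $0$ with $\delta$ in a fixed dimension, and $o(1)$ for quantities that tend to $0$ as $i\to\infty$. The Euclidean $R$-ball about the origin is $B_R$. To prove an estimate uniformly on a sequence of manifolds, we test it along an arbitrary sequence of base points, and we may then pass to subsequences.

\subhead 1.1. Non-collapsed Ricci limit spaces
\endsubhead

The following results are local, so completeness is not required.

\proclaim{Theorem 1.1.1} {\rm (\cite{Co}, \cite{CC1,2})} Let $(U_i,p_i)$ be $n$-manifolds with $\op{Ric}\ge-(n-1)$, such that the balls $B_{1/4}(p_i)$ have compact closure and volume $\ge v'>0$. Let $(Y,y)$ be a pointed limit of smaller concentric balls.

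\noindent {\rm (1.1.1.1)} Every tangent cone of $Y$ at $y$ is a metric cone of Hausdorff dimension $n$, with vertex at the base point. It splits as $\Bbb R^l\times Z'$, where $Z'$ contains no line.

\noindent {\rm (1.1.1.2)} For $s_i\to0$, one has $(s_i^{-1}U_i,p_i)\to(\Bbb R^n,0)$ if and only if, for every $R$, $\op{vol}(B_{Rs_i}(p_i))/\op{vol}(B_{Rs_i})\to1$.
\endproclaim

We also use that isometric group actions subconverge together with the spaces, and that the quotients converge to the quotient of the limit (\cite{FY}).

\subhead 1.2. Metrics of small curvature
\endsubhead

\proclaim{Theorem 1.2.1} {\rm (Derivative bounds, \cite{BMR}, \cite{Sh}; see Chapter 7 of \cite{CK})} There are constants $A_j=A_j(n)$ such that a closed $n$-manifold $(M,h)$ with $|\op{sec}_h|\le\delta\le A_0^{-1}$ carries a metric $\bar h$ with
$$e^{-A_0\delta}h\le\bar h\le e^{A_0\delta}h,\qquad |\nabla^j\op{Rm}_{\bar h}|\le A_j\delta\quad(j\ge0).$$
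\endproclaim

Here $\bar h$ is the Ricci flow of $h$ at time $1$. This classical estimate under a two-sided curvature bound is our only use of the flow.

The next fact is a standard consequence of volume convergence, the injectivity radius estimate of \cite{CGT}, and Cheeger-Gromov compactness.

\proclaim{Lemma 1.2.2} There is $\delta(n)>0$ with the following property. If an $n$-dimensional ball $B_{40}(p)$ has compact closure, has $|\op{sec}|\le\delta(n)$, and is $\delta(n)$-close to $B_{40}\subset\Bbb R^n$ in the pointed Gromov-Hausdorff sense, then $\op{injrad}(p)\ge10$.
\endproclaim

Call a sequence of closed $k$-manifolds {\it flattening} if $\sup|\nabla^j\op{Rm}|\to0$ for every $j\ge0$. At any base points, the metrics pulled back by the exponential maps then converge in $C^\infty_{\op{loc}}(\Bbb R^k)$ to the Euclidean metric.

Fix a smooth radial function $\chi\ge0$ of integral $1$ with compact support in $B_1$. For a locally bounded Borel function $u$, put
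$$(Su)(x)=\int_{T_xM}\chi(\xi)\,u(\exp_x\xi)\,d\xi .$$
A change of variables in the pulled back metric on $T_xM$ gives
$$(Su)(\exp_xy)=\int_{B_2}K(y,w)\,u(\exp_xw)\,dw,\qquad y\in B_1.\tag 1.2.3$$
If $|\nabla^j\op{Rm}|\le A_j\delta$ for all $j$ and $\delta$ is small, then $K$ is smooth, each of its derivatives is uniformly bounded, and $K$ is $\Psi(\delta)$-close in $C^1$ to $\chi(y-w)$. Along a flattening sequence, $K\to\chi(y-w)$ in $C^\infty$. No bound on the injectivity radius is needed. The same holds for differential forms, if their values are first parallel translated to $x$ along $t\mapsto\exp_xt\xi$.

Let $(F_i,x_i)$ be a flattening sequence with $\op{diam}(F_i)\to0$, and identify $T_{x_i}F_i$ with $\Bbb R^k$ by an orthonormal frame. Each point of $\exp_{x_i}^{-1}(x_i)$ at bounded distance from $0$ is $\gamma(0)$ for a unique local isometry $\gamma$ of the pulled back metric with $\exp_{x_i}\circ\gamma=\exp_{x_i}$. These maps form the {\it fundamental pseudo-group} $\Gamma_i$. They are defined on balls whose radii tend to infinity, and finitely many of them have $|\gamma(0)|\le1$.

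By the Arzel\`a-Ascoli theorem, a subsequence of $\Gamma_i$ converges in $C^\infty_{\op{loc}}$ to a closed group $G\subset\op{Isom}(\Bbb R^k)$. It is transitive because $\op{diam}(F_i)\to0$. Since the Christoffel symbols tend to zero, we have:

\noindent (1.2.4) A loop of bounded length at $x_i$ whose lift ends at $\gamma(0)$ has holonomy $d\gamma(0)^{-1}+o(1)$.

\subhead 1.3. Nilpotent Lie groups
\endsubhead

Let $\Cal N$ be a simply connected nilpotent Lie group. Give it the connection for which left invariant fields are parallel; its affine group is then $\Cal N\rtimes\op{Aut}(\Cal N)$. An {\it infra-nilmanifold} is a closed manifold $\Gamma\backslash\Cal N$, where $\Gamma$ is a discrete group of affine maps acting freely and $[\Gamma:\Gamma\cap\Cal N]<\infty$. A bundle with this fiber has {\it affine structural group} if it has smooth local trivializations whose transition maps preserve the connection on each fiber.

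We use the following textbook facts.

\noindent (1.3.1) (Cartan) Let $\omega$ be a coframe with constant structure functions on a closed manifold. Then the universal cover is a Lie group, with any prescribed point as identity, and $\omega$ lifts to its left invariant Maurer-Cartan form. A diffeomorphism $\gamma$ with $\gamma^*\omega=A\omega$, $A$ constant, is affine; it is a left translation if and only if $A=1$.

\noindent (1.3.2) (Malcev; Chapter II of \cite{Ra}) The exponential map of $\Cal N$ is a diffeomorphism. If $\Lambda\subset\Cal N$ is a lattice, then $\log\Lambda$ spans the Lie algebra, and $\Lambda$ projects to a lattice in $\Cal N/[\Cal N,\Cal N]$. An isomorphism between lattices in two such groups extends uniquely to the groups.

\noindent (1.3.3) (Minkowski, Fitting) A finite subgroup of $GL(b,\Bbb Z)$ injects into $GL(b,\Bbb Z/3)$. The product of two nilpotent normal subgroups of a group is nilpotent.

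\head 2. Outline of Proof of Theorem A
\endhead

We argue with sequences, in a setting that also covers Theorem B. From now on, $(M_i,g_i)$ are closed $n$-manifolds with local $(1,v)$-bound Ricci covering geometry, $N_i$ are closed $m$-manifolds, possibly points, and
$$|\op{sec}_{N_i}|\le1,\qquad\op{injrad}(N_i)\ge1,\qquad d_{\op{GH}}(M_i,N_i)<\epsilon_i\to0.$$
A {\it local cover} of $M_i$ is the universal cover $\pi:(U,\tilde x)\to(B_1(x),x)$ of a unit $g_i$-ball. For $0\le r<\frac14$, put
$$U^r=\{p\in U:\ d_{g_i}(\pi(p),x)\le\tfrac12-\sqrt r\}.$$
The square root leaves room for an induction on scales: if $L>1$ and $R$ are fixed and $r$ is small, then the $Rr$-neighborhood of $U^{Lr}$ lies in $U^r$.

\proclaim{Lemma 2.1} {\rm (Euclidean blow-ups)} For any local covers $U_i$ of $M_i$, any $p_i\in U_i^0$ and any $r_i\to0$, one has $(r_i^{-1}U_i,p_i)\to(\Bbb R^n,0)$.
\endproclaim

From this lemma and (0.3) we obtain new metrics on the same smooth manifolds.

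\proclaim{Theorem 2.2} {\rm (Smoothing)} For any $r_i\to0$ there are metrics $h_i$ on $M_i$ such that $(M_i,h_i)$ is flattening and, for each $R$,
$$|d_{h_i}-r_i^{-1}d_{g_i}|\to0$$
uniformly on the pairs of points at which either term is at most $R$.
\endproclaim

The nilpotent structure is then produced by (0.4).

\proclaim{Theorem 2.3} {\rm (Infra-nil structures)} Let $F_i$ be a flattening sequence of $k$-manifolds with $\op{diam}(F_i)\to0$. For $i$ large, $F_i$ is diffeomorphic to an infra-nilmanifold $\Gamma\backslash\Cal N$ with $[\Gamma:\Gamma\cap\Cal N]\le3^{k^2}$.
\endproclaim

Theorem A follows by applying Theorem 2.3 to $(M_i,h_i)$. For Theorem B we apply it to the fibers of a map to $N_i$, and we use that the structure it provides is determined by the metric (Corollary 3.5.2).

\head 3. Proof of Theorem A
\endhead

\subhead 3.1. Proof of Lemma 2.1
\endsubhead

\demo{Proof of Lemma 2.1} After a deck transformation, $d(p_i,\tilde x_i)\le\frac12$. Volume comparison, first at $\tilde x_i$ and then along a segment to $p_i$, gives $\op{vol}(B_{1/4}(p_i))\ge v'(n,v)$. Pass to a limit $(Y,y)$ as in Theorem 1.1.1, and let $(Z,z)$ be a tangent cone at $y$. For a subsequence, choose $s_i\to0$ so slowly that
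$$r_i/s_i\to0,\qquad\epsilon_i/s_i\to0,\qquad(s_i^{-1}U_i,p_i)\to(Z,z).$$
The deck groups subconverge to a group $G$ of isometries with $Z/G=\Bbb R^m$.

Write $Z=\Bbb R^l\times Z'$ as in (1.1.1.1). Two points on a common line have the same $Z'$-coordinate. Every $z'\in Gz$ is a vertex of $Z$. If $z'\ne z$, the ray from $z'$ through $z$ has $z$ in its interior, and dilation about $z$ extends it to a line. So all points of $Gz$ have the same $Z'$-coordinate. If $w\notin Gz$, the line of $\Bbb R^m$ through the images of $w$ and $z$ lifts to a line through $w$ that meets $Gz$. Hence $Z'$ is a point, and $Z=\Bbb R^n$.

By (1.1.1.2), the volume ratio at $p_i$ and radius $s_i$ tends to $1$. By volume comparison the same holds at radius $Rr_i$, for each $R$. Now apply (1.1.1.2) again.
\qed\enddemo

\subhead 3.2. Proof of Theorem 2.2
\endsubhead

Write $g=g_i$. Call a metric $h$ on $M_i$ {\it $(\delta,r)$-adapted} if, after all $g$-lengths and $h$-lengths are divided by $r$, we have $|\op{sec}_h|\le\delta$ and, on every local cover $U$,
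$$\big|\min\{d_g(p,q),100\}-\min\{d_h(p,q),100\}\big|\le\delta\qquad(p\in U^r,\ q\in U).\tag 3.2.1$$
The sets $U$ and $U^r$ always refer to the unscaled metric $g$.

\proclaim{Lemma 3.2.2} {\rm (Passing to a larger scale)} Let $\delta>0$ be small in terms of $n$, let $L=3/\delta$, and let $r_i\to0$. If each $M_i$ has a $(\delta,r_i)$-adapted metric, then for $i$ large it has a $(\delta,Lr_i)$-adapted metric.
\endproclaim

\demo{Proof} Write $r=r_i$ and divide lengths by $r$. Apply Theorem 1.2.1 to the adapted metric and call the result $h$. Then $|\nabla^j\op{Rm}_h|\le A_j\delta$, and (3.2.1) holds with $C\delta$ on the right. Below, $\exp$ and $S$ refer to $h$, and $i$ is large.

{\it The new metric.} Let $p\in U^{2r}$. By Lemma 2.1 and (3.2.1), the $h$-ball of radius $40$ at $p$ satisfies the hypotheses of Lemma 1.2.2. So $\exp_p$ embeds $B_{10}$, and
$$\big|d_g(\exp_pw,\exp_pw')-|w-w'|\big|\le\Psi(\delta)\qquad(w,w'\in B_2).\tag 3.2.3$$
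Let $D=(S\otimes S)(d_g^2)$ be the function obtained by mollifying $d_g^2$ in both variables. As in (0.3), define a symmetric bilinear form on $T_pU$ by
$$h'_p(\xi,\zeta)=-\tfrac12\,\partial_{1,\xi}\,\partial_{2,\zeta}D(p,p),$$
where $\xi$ differentiates the first variable and $\zeta$ the second.

By (1.2.3), $h'_p$ involves only the $g$-distances in (3.2.3). The $g$-segments that realize them stay in $\exp_p(B_6)$, by (3.2.1). These distances can therefore be computed in $(B_{10},\exp_p^*g)$, which depends only on the point $\pi(p)\in M_i$, and not on the local cover or the lift. Hence $h'$ is the lift of a single smooth tensor on $M_i$.

{\it Comparison with a flat metric.} Take arbitrary local covers $U_i$ and points $p=p_i\in U_i^{Lr}$. Subdividing paths and using (3.2.1) gives $d_g\le2d_h+1$ and $d_h\le2d_g+1$ for bounded distances from $p$. So bounded neighborhoods of $p$ mean the same for both metrics, and they lie in $U_i^{2r}$. Lemma 2.1 provides Borel maps $\varphi$ to $\Bbb R^n$ whose $d_g$-distortion is $o(1)$ on bounded neighborhoods of $p$. Put $\Phi=S\varphi$.

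For $q$ in such a neighborhood, (3.2.3) shows that $\varphi\circ\exp_q$ is $\Psi(\delta)$-close on $B_2$ to a Euclidean isometry. By (1.2.3), for $\delta$ small,
$$|\Phi-\varphi|\le1,\qquad\tfrac12|\xi|_h\le|d\Phi(\xi)|\le2|\xi|_h,\qquad|\nabla^j\Phi|\le C_j\quad(j\ge1).\tag 3.2.4$$
Now mollify the identity
$$d_g(y,z)^2=|\varphi(y)|^2+|\varphi(z)|^2-2\langle\varphi(y),\varphi(z)\rangle+o(1)$$
in both variables. The mixed derivative kills the first two terms. By (1.2.3), the mollified error tends to zero with all its derivatives. Thus, on bounded neighborhoods of $p$,
$$h'=\Phi^*g_{\Bbb R^n}+o(1)\quad\text{in }C^\infty.\tag 3.2.5$$

Let $R=1000L$. By (3.2.4), the radii of $B_R(\Phi(p))$ lift through $\Phi$ to paths starting at $p$. This gives a smooth right inverse $\sigma$ of $\Phi$ on that ball. By uniqueness of lifts, the image of $\sigma$ contains the $h$-ball of radius $R/2$ at $p$. In the chart $\sigma$, the tensors $h'$ converge smoothly to the Euclidean metric. As $\pi(p)$ was arbitrary, $h'$ is a Riemannian metric on $M_i$ and $\sup|\op{sec}_{h'}|\to0$.

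For $q$ in the image of $\sigma$ we have $d_{h'}(p,q)=|\Phi(p)-\Phi(q)|+o(1)$, and so
$$|d_{h'}(p,q)-d_g(p,q)|\le3=\delta L.$$
For all other $q$, both distances exceed $100L$. Dividing lengths by $L$ shows that $h'$ is $(\delta,Lr)$-adapted.
\qed\enddemo

\demo{Proof of Theorem 2.2} Fix a small $\delta$. Since Lemma 3.2.2 applies to every subsequence, there are $i_0$ and $r_0>0$ such that, for $i\ge i_0$ and $r\le r_0$, a $(\delta,r)$-adapted metric on $M_i$ gives a $(\delta,Lr)$-adapted one. For fixed $i$, the metric $g_i$ is itself $(\delta,r)$-adapted for all sufficiently small $r$. By induction, $M_i$ has a $(\delta,r)$-adapted metric whenever $i\ge i_0$ and $r\le r_0$.

Given $r_i\to0$, we can therefore choose $(\delta_i,r_i)$-adapted metrics with $\delta_i\to0$. Divide lengths by $r_i$ and apply Theorem 1.2.1 to get a flattening sequence $h_i$. For either metric, a distance $d(x,y)\le10$ on $M_i$ is the least distance from $\tilde x$ to a lift of $y$ in the local cover at $x$. So (3.2.1) gives the distance estimate for $R=1$. Subdividing geodesics gives it for every $R$.
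\qed\enddemo

\subhead 3.3. The holonomy covering
\endsubhead

We turn to Theorem 2.3. It is enough to prove it for a subsequence, so assume that $\Gamma_i\to G$ as in Section 1.2.

\proclaim{Lemma 3.3.1} $G=\Bbb R^k\rtimes H$, where $\Bbb R^k$ acts by translations and $H\subset O(k)$ is finite.
\endproclaim

\demo{Proof} Let $\frak a$ be the space of affine vector fields on $\Bbb R^k$, with a fixed norm. It contains the Lie algebra $\frak g$ of $G$. For a map $b$, let $J(b)\in\frak a$ be the first order Taylor polynomial of $b-\op{id}$ at $0$.

Let $\op{Exp}$ be the exponential map of the pulled back metric. An element $b\in\Gamma_i$ satisfies $b(w)=\op{Exp}_{b(0)}(db(0)w)$. The function $\op{Exp}_z(w)-z-w$ tends to $0$ in $C^2_{\op{loc}}$ and vanishes when $z=0$. Hence, if $b_i\in\Gamma_i$ and $J(b_i)\to0$, then
$$b_i=\op{id}+J(b_i)+o(|J(b_i)|)\quad\text{in }C^1_{\op{loc}}.$$
If also $\Gamma_i\ni a_i\to a\in G$, the chain rule gives
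$$J(a_ib_ia_i^{-1}b_i^{-1})=TJ(b_i)+o(|J(b_i)|),\qquad T=\op{Ad}(a)-1.\tag 3.3.2$$

Take $a$ so close to the identity that $\|T\|\le\frac12$. Write $\frak a=\frak a_0\oplus\frak a_1$, where $T$ is nilpotent on $\frak a_0$ and invertible on $\frak a_1$. We claim that $\frak g\subset\frak a_0$.

If not, then the $T$-invariant space $\frak g$ contains some $X\in\frak a_1\setminus\{0\}$. For small $t>0$, $J(\exp tX)=tX+O(t^2)$ lies in the open cone
$$\Cal C=\{X_0+X_1:\ X_j\in\frak a_j,\ |X_0|<|X_1|\}.$$
So we may choose $b_i\in\Gamma_i$ with $J(b_i)\in\Cal C$ and $|J(b_i)|$ minimal, and then $J(b_i)\to0$. Let $d=\dim\frak a$, and let $b_i'$ be obtained from $b_i$ by taking the commutator with $a_i$ $d$ times. By (3.3.2),
$$J(b_i')=T^dJ(b_i)+o(|J(b_i)|).$$
The main term lies in $\frak a_1$. Its norm is between $c|J(b_i)|$ and $\frac12|J(b_i)|$, with $c>0$ independent of $i$. Thus $J(b_i')\in\Cal C$ and $|J(b_i')|<|J(b_i)|$ for $i$ large. This contradiction proves the claim.

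Like every Euclidean motion, $a$ is the product of an isometry $A$ fixing a point $o$ and a translation commuting with $A$. On $\frak a$ the first factor acts semisimply and the second unipotently. So $\frak a_0$ is the fixed space of $\op{Ad}(A)$. By the claim, $dA$ fixes $X(o)$ for all $X\in\frak g$. These vectors fill $\Bbb R^k$, because $G$ is transitive. Hence $a$ is a translation.

The identity component of $G$ is transitive, so it is the full translation group. The stabilizer $H$ of $0$ is then discrete and compact.
\qed\enddemo

\proclaim{Lemma 3.3.3} For $i$ large there are a connected normal covering $W_i\to F_i$ with deck group $H$ and a Borel orthonormal frame field $e$ on $W_i$ such that:

\noindent {\rm (3.3.3.1)} parallel translation along paths of bounded length preserves $e$ up to $o(1)$;

\noindent {\rm (3.3.3.2)} the deck transformation $a\in H$ carries $e$ to $e\cdot a^{-1}$ up to $o(1)$.
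\endproclaim

\demo{Proof} By (1.2.4) and Lemma 3.3.1, loops of bounded length at $x_i$ have holonomy within $o(1)$ of $H$, and every element of $H$ is a limit of such holonomies.

Let $e_0$ be the chosen frame at $x_i$. Consider all frames obtained by parallel translating some $e_0\cdot a$, $a\in H$, along a path of length $\le1$. Two such frames at the same point differ by an element of $O(k)$ within $o(1)$ of $H$. So over each point they form $|H|$ uniformly separated clusters of diameter $o(1)$, which $H$ permutes simply transitively. For the same reason, parallel translation along a path of bounded length takes each cluster to within $o(1)$ of a cluster.

Matching clusters over small convex balls in this way makes the set $W_i$ of all clusters a principal $H$-bundle over $F_i$, in which paths of bounded length are lifted by parallel translation. It is connected because every element of $H$ is approximated by a holonomy. Let $e$ be a Borel choice of one frame in each cluster.
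\qed\enddemo

Note that $W_i$ is flattening and $\op{diam}(W_i)\le2|H|\op{diam}(F_i)\to0$.

\subhead 3.4. The Maurer-Cartan form
\endsubhead

On $W_i$, let $\|\cdot\|$ be the sup norm, and define $L^2$-products with the normalized volume. Let $E^p$ be the span of the $p$-eigenforms of the Hodge Laplacian with eigenvalue $<1$. Let $P$ be the orthogonal projection to $E^p$, and put $Q=d^*\Delta^{-1}(1-P)$. Then
$$dP=Pd,\qquad 1-P=dQ+Qd.\tag 3.4.1$$

\proclaim{Lemma 3.4.2} For $i$ large the following hold.

\noindent {\rm (3.4.2.1)} On $p$-forms, $\Delta$ has exactly $\binom kp$ eigenvalues in $[0,2]$, and they are $o(1)$. An $L^2$-orthonormal basis of $E^p$ has covariant derivatives $o(1)$, and its matrix in the frame $e$ is uniformly within $o(1)$ of a constant orthogonal matrix.

\noindent {\rm (3.4.2.2)} $\|P\alpha\|+\|Q\alpha\|\le C\|\alpha\|$ for all forms $\alpha$.
\endproclaim

\demo{Proof} We first observe that, for any forms $\beta_i$ on $W_i$,
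$$\|\beta_i\|+\|\Delta\beta_i\|\le C\quad\Longrightarrow\quad\|\nabla\beta_i\|\to0.\tag 3.4.3$$
Indeed, lift $\beta_i$ to the tangent spaces at arbitrary points. By interior elliptic estimates, the lifts subconverge in $C^1_{\op{loc}}$. The limit is invariant under the limit of the fundamental pseudo-groups of $W_i$. That group is transitive, and it consists of translations by (1.2.4) and (3.3.3.1). So the limit form is constant, which proves (3.4.3). It follows from (3.3.3.1) that the coefficients of such $\beta_i$ in the frame $e$ are within $o(1)$ of constants.

Apply this to eigenforms of eigenvalue $\le2$ and sup norm $1$. Their pointwise inner products agree with their $L^2$-products up to $o(1)$, and their Rayleigh quotients are $o(1)$. In particular, at most $\binom kp$ of them can be mutually orthogonal. Conversely, if $\alpha$ has constant coefficients in $e$, then (1.2.3) and (3.3.3.1) give
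$$\|S\alpha-\alpha\|+\|\nabla S\alpha\|=o(1)\|\alpha\|.$$
By the min-max principle there are $\binom kp$ eigenvalues that are $o(1)$. This proves (3.4.2.1), and the bound on $P$ follows.

Finally, for $i$ large, $\|\beta\|+\|\nabla\beta\|\le\|\Delta\beta\|$ whenever $\beta\perp E^p$. Otherwise, normalize counterexamples so that the left side is $1$. By (3.4.3) they have almost constant coefficients of norm almost $1$, and by (3.4.2.1) they are not orthogonal to $E^p$. Taking $\beta=\Delta^{-1}(1-P)\alpha$ gives the bound on $Q$.
\qed\enddemo

Let $V=(E^1)^*$, and let $\theta$ be the tautological $V$-valued $1$-form, $\theta(\xi)(\alpha)=\alpha(\xi)$. By (3.4.2.1), $\theta$ is almost an isometry on each tangent space, and $\|d\theta\|=o(1)$. Also $d\theta\in E^2\otimes V$.

Let $\Cal B$ be the set of continuous $V$-valued $1$-forms with $\|\omega-\theta\|\le\eta$. If $\eta=\eta(k)$ is small and $i$ is large, then for every $\omega\in\Cal B$ and $p=2,3$,
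$$\Lambda^pV^*\to E^p,\quad c\mapsto P(\omega^*c),\quad\text{has an inverse of norm}\le C.\tag 3.4.4$$
Indeed, for $\omega=\theta$ this map is almost an isometry by (3.4.2.1), and replacing $\theta$ by $\omega$ changes it by at most $C\eta$. So we may define $c_\omega\in\Lambda^2V^*\otimes V$ and a map $\Theta$ on $\Cal B$ by
$$P(\omega^*c_\omega)=d\theta,\qquad\Theta(\omega)=\theta+Q(\omega^*c_\omega).$$

\proclaim{Lemma 3.4.5} For $i$ large, $\Theta$ is a $\frac12$-contraction of $\Cal B$ into its interior. Its fixed point $\omega$ is a smooth coframe, and
$$d\omega=\omega^*c_\omega,\qquad\|\omega-\theta\|+|c_\omega|=o(1).$$
\endproclaim

\demo{Proof} By (3.4.4), $|c_\omega|\le C\|d\theta\|=o(1)$ on $\Cal B$. Subtracting the equations for $c_\omega$ and $c_{\omega'}$ gives $|c_\omega-c_{\omega'}|\le o(1)\|\omega-\omega'\|$. By (3.4.2.2), both $\|\Theta(\omega)-\theta\|$ and the Lipschitz constant of $\Theta$ are $o(1)$. So there is a unique fixed point $\omega$, and it is a coframe. It is smooth because $Q$ maps $C^0$ to $C^{0,1/2}$ and $C^{l,1/2}$ to $C^{l+1,1/2}$.

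Put $c=c_\omega$, $\beta=\omega^*c$ and $\tau=\beta-d\omega$. We must show that $\tau=0$. Since $d\omega=P\beta+dQ\beta$, (3.4.1) gives
$$\tau=Qd\beta,\qquad Pd\beta=dP\beta=dd\theta=0.$$
In components, $\beta^j=\frac12\sum c^j_{ls}\,\omega^l\wedge\omega^s$, and therefore
$$d\beta^j=\sum c^j_{ls}\,\beta^l\wedge\omega^s-\sum c^j_{ls}\,\tau^l\wedge\omega^s.$$
This has the form $d\beta=\omega^*c'-\rho$, where $c'\in\Lambda^3V^*\otimes V$ is constant and $\|\rho\|\le o(1)\|\tau\|$. Applying $P$ gives $P(\omega^*c')=P\rho$, so $|c'|\le C\|\rho\|$ by (3.4.4). Hence
$$\|\tau\|\le C\|d\beta\|\le C\|\rho\|\le o(1)\|\tau\|,$$
and $\tau=0$.
\qed\enddemo

\subhead 3.5. Completion of the proofs of Theorem 2.3 and Theorem A
\endsubhead

\proclaim{Lemma 3.5.1} There is $\kappa=\kappa(k)>0$ with the following property. Let $\Cal N$ be a connected Lie group of dimension $\le k$, with a left invariant metric such that $|[a,b]|\le\kappa|a||b|$ on the Lie algebra. If $\Cal N$ has a $\kappa$-dense discrete subgroup $\Lambda$, then $\Cal N$ is nilpotent.
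\endproclaim

\demo{Proof} We use induction on $\dim\Cal N$, the case of dimension $0$ being trivial. For $\kappa$ small, on the ball of radius $2$ in the Lie algebra, $d\exp$ is almost isometric and the Campbell-Hausdorff product $*$ is $C^1$-close to addition. So the set $D=\{a:|a|\le\frac12,\ \exp a\in\Lambda\}$ is finite. By path lifting, every vector of norm $\frac14$ is within $2\kappa$ of $D$. Hence $D$ spans the Lie algebra.

Let $b$ be a shortest nonzero element of $D$. For $a\in D$, put $z=(e^{\op{ad}b}a)*(-a)$. Then $\exp z$ is the commutator of $\exp b$ and $\exp a$, so it lies in $\Lambda$. Moreover,
$$\tfrac12|e^{\op{ad}b}a-a|\le|z|\le2|e^{\op{ad}b}a-a|\le2\kappa|b|.$$
By minimality $z=0$. Thus $e^{\op{ad}b}$ fixes $D$ and is the identity. Since $\op{ad}b$ is small, $\op{ad}b=0$.

The subgroup $Z=\exp(\Bbb Rb)$ is therefore central. Both $Z$ and $Z\Lambda$ are closed, since each is the product of the compact set $\exp([0,1]b)$ and a subgroup of $\Lambda$. So the image of $\Lambda$ in $\Cal N/Z$ is closed and countable, hence discrete. With the quotient metric, $\Cal N/Z$ satisfies the same hypotheses. It is nilpotent by induction, and so is $\Cal N$.
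\qed\enddemo

\demo{Proof of Theorem 2.3} Let $\Gamma=\pi_1(F_i)$ and $\Lambda=\pi_1(W_i)$. By Lemma 3.4.5 and (1.3.1), the universal cover is a Lie group $\Cal N$ with Lie algebra $V$ and bracket $-c_\omega$, and $\Lambda$ acts by left translations. The metric $|\omega|^2$ is close to that of $W_i$, so $\Lambda$ is $o(1)$-dense. By Lemma 3.5.1, $\Cal N$ is nilpotent.

The group $H\cong\Gamma/\Lambda$ acts isometrically on $W_i$, and hence orthogonally on $V$. The action on $V$ is faithful, by (3.3.3.2) and (3.4.2.1). The form $\theta$ is equivariant, and $\Theta$ commutes with the induced action on $\Cal B$. By uniqueness, $\omega$ is equivariant. By (1.3.1), $\Gamma$ acts on $\Cal N$ by affine maps and $\Gamma\cap\Cal N=\Lambda$. So $F_i$ is an infra-nilmanifold.

An automorphism of a nilpotent Lie algebra that is trivial on the abelianization is unipotent. If it has finite order, it is trivial. Hence $H$ acts faithfully on $\Cal N/[\Cal N,\Cal N]$. This action is induced by conjugation in $\Gamma$, so it preserves the image of $\Lambda$, a lattice of rank $\le k$. By (1.3.3), $|H|\le3^{k^2}$.
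\qed\enddemo

\proclaim{Corollary 3.5.2} {\rm (The structure is canonical)} In Theorem 2.3, the following hold for all large $i$.

\noindent {\rm (3.5.2.1)} $\pi_1(F_i)$ has a largest nilpotent normal subgroup $\Lambda$, and its index is finite.

\noindent {\rm (3.5.2.2)} On the corresponding cover, $1$ is not an eigenvalue of $\Delta$, the maps {\rm (3.4.4)} are invertible, and $\Theta$ is a $\frac12$-contraction of $\Cal B$ into its interior.

\noindent {\rm (3.5.2.3)} The fixed point of $\Theta$ makes the universal cover a nilpotent Lie group, on which $\pi_1(F_i)$ acts by affine maps and $\Lambda$ by left translations.
\endproclaim

\demo{Proof} These properties refer only to the metric of $F_i$. So it suffices to check them along the subsequences used above, and it remains only to identify $\Lambda=\pi_1(W_i)$. If $\Lambda'$ is a nilpotent normal subgroup of $\Gamma$, then $\Lambda'\Lambda$ is nilpotent by (1.3.3). So each element of $\Lambda'$ acts unipotently on the image of $\Lambda$ in $\Cal N/[\Cal N,\Cal N]$. It also acts with finite order, hence trivially. Since $H$ acts faithfully there, $\Lambda'\subset\Lambda$.
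\qed\enddemo

\demo{Proof of Theorem A} Suppose that $M_i$ are counterexamples with $\op{diam}(M_i)<\epsilon_i\to0$. Their local covers are their universal covers. By volume comparison, they satisfy the assumptions of Section 2 with $N_i$ a point and a smaller $v$. Theorem 2.2 with $r_i=\sqrt{\epsilon_i}$ gives a flattening sequence $(M_i,h_i)$ whose diameters tend to $0$. This contradicts Theorem 2.3.
\qed\enddemo

\remark{Remark \rm 3.5.3} Theorem 0.1 follows in the same way. If $\max|\op{sec}|\cdot\op{diam}^2\to0$, rescale so that both factors tend to $0$, and apply Theorems 1.2.1 and 2.3.
\endremark

\head 4. Proof of Theorem B
\endhead

We keep the assumptions of Section 2. Choose $r_i\to0$ with $\epsilon_i/r_i\to0$, and let $h_i$ be given by Theorem 2.2.

\proclaim{Lemma 4.1} {\rm (Almost flat fibers)} For $i$ large there is a smooth bundle map $f_i:M_i\to N_i$ with connected fibers, which is an $o(r_i)$-GHA for the original metrics. With the metrics induced by $h_i$, any sequence of fibers is flattening, and its intrinsic diameters tend to $0$.
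\endproclaim

\demo{Proof} Let $\psi:(M_i,g_i)\to N_i$ be a Borel $C\epsilon_i$-GHA. From now on use $h_i$ on $M_i$, and divide lengths on $N_i$ by $r_i$. Then $|\op{sec}_{N_i}|\to0$ and $\op{injrad}(N_i)\to\infty$.

Define $f_i(x)$ to be the center of mass (\cite{Ka}) of $\psi\circ\exp_x$ for the measure $\chi(\xi)\,d\xi$. It is the unique zero $y\in B_{10}(\psi(x))$ of
$$\Cal V(x,y)=S(\exp_y^{-1}\circ\psi)(x).$$
It lies in $B_2(\psi(x))$, and $\nabla_y\Cal V=-\op{id}+o(1)$ by Hessian comparison. So $f_i$ is smooth.

Take arbitrary $x_i\in M_i$, and put $y_i=f_i(x_i)$. By Theorem 2.2, the maps $\exp_{y_i}^{-1}\circ\psi\circ\exp_{x_i}$ subconverge locally uniformly to a $1$-Lipschitz map $u:\Bbb R^n\to\Bbb R^m$. It sends each closed ball about $0$ onto the closed ball of the same radius about $u(0)$.

We check that $u$ is affine. Given a unit vector $\zeta\in\Bbb R^m$ and $t>0$, choose $w_\pm$ with $|w_\pm|\le t$ and $u(w_\pm)=u(0)\pm t\zeta$. Then $|w_+-w_-|\ge2t$, so $w_\pm=\pm t\xi_t$ for a unit vector $\xi_t$. The Lipschitz bound gives
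$$t-|w-t\xi_t|\le\langle u(w)-u(0),\zeta\rangle\le|w+t\xi_t|-t.$$
Let $t\to\infty$ along a sequence with $\xi_t\to\xi$. Both sides tend to $\langle w,\xi\rangle$, as required.

By (1.2.3), the maps $u_i(w)=\Cal V(\exp_{x_i}w,y_i)$ converge to the affine surjection $u$ in $C^\infty_{\op{loc}}(B_1)$. Since $u_i(0)=0$, we get $u(0)=0$. Thus $d(f_i,\psi)\to0$ uniformly, and $f_i$ is an $o(r_i)$-GHA before rescaling. Also $du_i(0)$ is onto, so $f_i$ is a submersion. As $M_i$ is closed, $f_i$ is a bundle map.

The preimage in $B_1$ of the fiber through $x_i$ is $u_i^{-1}(0)$, which converges smoothly to the linear subspace $\ker u$. So the curvature of the fibers tends to zero with all its derivatives.

Finally, let $f_i(x_i')=y_i$. Since $f_i$ is close to $\psi$, Theorem 2.2 gives $d_{h_i}(x_i,x_i')\to0$. So $x_i'=\exp_{x_i}w_i$ with $w_i\in u_i^{-1}(0)$ and $w_i\to0$. By the smooth convergence, $w_i$ is joined to $0$ inside $u_i^{-1}(0)$ by a path of length $o(1)$. Hence the fibers are connected, and their intrinsic diameters tend to $0$.
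\qed\enddemo

Lemma 4.1 applies to any sequence of fibers. So for $i$ large, every fiber of $f_i$ satisfies (3.5.2.1)--(3.5.2.3). Fix such an $i$, and drop it from the notation.

\proclaim{Lemma 4.2} {\rm (Affine trivializations)} The bundle $f:M\to N$ has infra-nilmanifold fiber and affine structural group.
\endproclaim

\demo{Proof} Over a small ball $O$ about $y_0\in N$, write $f^{-1}(O)=O\times F$. Let $\Gamma=\pi_1(F)$. The subgroup $\Lambda$ in (3.5.2.1) is determined by the group $\Gamma$. So the covers in (3.5.2.2) are a single manifold $W$, with a metric depending smoothly on $y\in O$.

{\it The fixed points $\omega_y$ depend smoothly on $y$.} Since $1$ is never an eigenvalue, $P_y$ is the integral of the resolvent over the unit circle. So $P_y$ and $Q_y=d^*(\Delta_y+P_y)^{-1}(1-P_y)$ depend smoothly on $y$, as operators from $C^{l,1/2}$ to $C^{l+1,1/2}$. Identify the spaces $V_y$ by a smooth family of orthonormal bases.

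The derivative $d\Theta_y$ at $\omega_y$ is compact on $C^{l,1/2}$, and it has norm $\le\frac12$ for the sup norm. By the Fredholm alternative, $1-d\Theta_y$ is invertible on $C^{l,1/2}$. The implicit function theorem and the uniqueness of the fixed point show that $y\mapsto\omega_y$ is smooth into $C^{l,1/2}$, for every $l$.

{\it Identifying the fibers.} Let $X=O\times\tilde F$, with fibers $X_y$. Fix $z_0\in X_{y_0}$, and let $\Cal N$ be the group $X_{y_0}$ with identity $z_0$. Any $z\in X_y$ is the identity of a nilpotent group structure on $X_y$, in which $\Lambda z$ is a lattice. By (1.3.2), the map $\lambda z_0\mapsto\lambda z$ extends to an isomorphism
$$I_z:\Cal N\to X_y.$$
It is the only $\Lambda$-equivariant affine diffeomorphism that takes $z_0$ to $z$. It depends smoothly on $z$. Indeed, the group exponentials $\exp_z$ do, and $dI_z$ is determined by $\exp_{z_0}^{-1}(\lambda z_0)\mapsto\exp_z^{-1}(\lambda z)$ for finitely many $\lambda\in\Lambda$.

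For $\gamma\in\Gamma$, the map $\gamma I_z\gamma^{-1}$ is again affine and $\Lambda$-equivariant. So it equals $I_{\gamma\star z}$, where $\gamma\star z=\gamma I_z(\gamma^{-1}z_0)$. This defines a smooth action of the finite group $\Gamma/\Lambda$ on $X$, which preserves each $X_y$ and fixes $z_0$.

Near $z_0$, the fixed set of this action is a submanifold whose tangent space consists of the invariant vectors. By averaging, these vectors project onto $T_{y_0}O$. After shrinking $O$, there is therefore a smooth section $s:O\to X$ consisting of fixed points. The map
$$O\times\Cal N\to X,\qquad(y,a)\mapsto I_{s(y)}(a),$$
is then a $\Gamma$-equivariant diffeomorphism which is affine on each fiber. It descends to a trivialization $O\times(\Gamma\backslash\Cal N)\to f^{-1}(O)$.

The connection on each fiber is determined by its metric, and it does not depend on $O$. Since $N$ is connected, all fibers are affinely equivalent to one infra-nilmanifold, and the transition maps between these trivializations are affine.
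\qed\enddemo

\demo{Proof of Theorem B} Suppose that no constants work. Then for each $i$ there is a pair $(M_i,N_i)$ that satisfies the hypotheses with some $\epsilon_i\le i^{-2}$, but has no bundle map of the required kind which is an $i\epsilon_i$-GHA.

Comparing packing numbers of small balls gives $\dim N_i\le n$ for $i$ large. So we may assume that $\dim N_i$ is constant. Take $r_i=i\epsilon_i$. Then $r_i\to0$ and $\epsilon_i/r_i\to0$, and Lemmas 4.1 and 4.2 provide such a map for $i$ large. This is a contradiction.
\qed\enddemo

\Refs
\widestnumber\key{ACGR}

\ref\key ACGR\by E. Aubry, B. Colbois, P. Ghanaat, E. Ruh\paper Curvature, Harnack's inequality, and a spectral characterization of nilmanifolds\jour Ann. Global Anal. Geom.\vol 23\yr 2003\pages 227--246\endref

\ref\key BGT\by E. Breuillard, B. Green, T. Tao\paper The structure of approximate groups\jour Publ. Math. IH\'ES\vol 116\yr 2012\pages 115--221\endref

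\ref\key BK\by P. Buser, H. Karcher\book Gromov's almost flat manifolds\bookinfo Ast\'erisque 81\yr 1981\endref

\ref\key BMR\by J. Bemelmans, Min-Oo, E. Ruh\paper Smoothing Riemannian metrics\jour Math. Z.\vol 188\yr 1984\pages 69--74\endref

\ref\key CC1\by J. Cheeger, T. Colding\paper Lower bounds on Ricci curvature and the almost rigidity of warped products\jour Ann. of Math.\vol 144\yr 1996\pages 189--237\endref

\ref\key CC2\by J. Cheeger, T. Colding\paper On the structure of spaces with Ricci curvature bounded below I\jour J. Differential Geom.\vol 46\yr 1997\pages 406--480\endref

\ref\key CFG\by J. Cheeger, K. Fukaya, M. Gromov\paper Nilpotent structures and invariant metrics on collapsed manifolds\jour J. Amer. Math. Soc.\vol 5\yr 1992\pages 327--372\endref

\ref\key CGT\by J. Cheeger, M. Gromov, M. Taylor\paper Finite propagation speed, kernel estimates for functions of the Laplace operator, and the geometry of complete Riemannian manifolds\jour J. Differential Geom.\vol 17\yr 1982\pages 15--53\endref

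\ref\key CJN\by J. Cheeger, W. Jiang, A. Naber\paper Rectifiability of singular sets of noncollapsed limit spaces with Ricci curvature bounded below\jour Ann. of Math.\vol 193\yr 2021\pages 407--538\endref

\ref\key CK\by B. Chow, D. Knopf\book The Ricci flow: an introduction\publ Amer. Math. Soc.\yr 2004\endref

\ref\key Co\by T. Colding\paper Ricci curvature and volume convergence\jour Ann. of Math.\vol 145\yr 1997\pages 477--501\endref

\ref\key Fu1\by K. Fukaya\paper Collapsing Riemannian manifolds to ones of lower dimensions\jour J. Differential Geom.\vol 25\yr 1987\pages 139--156\endref

\ref\key Fu2\by K. Fukaya\paper A boundary of the set of the Riemannian manifolds with bounded curvatures and diameters\jour J. Differential Geom.\vol 28\yr 1988\pages 1--21\endref

\ref\key Fu3\by K. Fukaya\paper Collapsing Riemannian manifolds to ones with lower dimension II\jour J. Math. Soc. Japan\vol 41\yr 1989\pages 333--356\endref

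\ref\key FY\by K. Fukaya, T. Yamaguchi\paper The fundamental groups of almost nonnegatively curved manifolds\jour Ann. of Math.\vol 136\yr 1992\pages 253--333\endref

\ref\key Gh\by P. Ghanaat\paper Almost Lie groups of type $\Bbb R^n$\jour J. Reine Angew. Math.\vol 401\yr 1989\pages 60--81\endref

\ref\key GMR\by P. Ghanaat, Min-Oo, E. Ruh\paper Local structure of Riemannian manifolds\jour Indiana Univ. Math. J.\vol 39\yr 1990\pages 1305--1312\endref

\ref\key Gr\by M. Gromov\paper Almost flat manifolds\jour J. Differential Geom.\vol 13\yr 1978\pages 231--241\endref

\ref\key GW\by R. Greene, H. Wu\paper On the subharmonicity and plurisubharmonicity of geodesically convex functions\jour Indiana Univ. Math. J.\vol 22\yr 1973\pages 641--653\endref

\ref\key HKRX\by H. Huang, L. Kong, X. Rong, S. Xu\paper Collapsed manifolds with Ricci bounded covering geometry\paperinfo arXiv:1808.03774\endref

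\ref\key Hu\by H. Huang\paper Fibrations, and stability for compact group actions on manifolds with local bounded Ricci covering geometry\paperinfo arXiv:2002.07383\endref

\ref\key HW\by S. Huang, B. Wang\paper Ricci flow smoothing for locally collapsing manifolds\paperinfo arXiv:2008.09956\endref

\ref\key Ka\by H. Karcher\paper Riemannian center of mass and mollifier smoothing\jour Comm. Pure Appl. Math.\vol 30\yr 1977\pages 509--541\endref

\ref\key Ku\by M. Kuranishi\paper New proof for the existence of locally complete families of complex structures\inbook Proc. Conf. Complex Analysis (Minneapolis, 1964)\publ Springer\yr 1965\pages 142--154\endref

\ref\key KW\by V. Kapovitch, B. Wilking\paper Structure of fundamental groups of manifolds with Ricci curvature bounded below\paperinfo arXiv:1105.5955\endref

\ref\key Ra\by M. S. Raghunathan\book Discrete subgroups of Lie groups\publ Springer\yr 1972\endref

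\ref\key Ro1\by X. Rong\paper Collapsed manifolds with local Ricci bounded covering geometry\paperinfo arXiv:2211.09998\endref

\ref\key Ro2\by X. Rong\paper A new proof of the Gromov's theorem on almost flat manifolds\paperinfo arXiv:1906.03377\endref

\ref\key Ru\by E. Ruh\paper Almost flat manifolds\jour J. Differential Geom.\vol 17\yr 1982\pages 1--14\endref

\ref\key Sh\by W.-X. Shi\paper Deforming the metric on complete Riemannian manifolds\jour J. Differential Geom.\vol 30\yr 1989\pages 223--301\endref

\ref\key Wa1\by J. Wang\paper Non-collapsed RCD spaces with local bounded covering geometry\paperinfo arXiv:2412.06131\endref

\ref\key Wa2\by J. Wang\paper Fibrations and nilpotent collapsing structure\paperinfo arXiv:2611.23726\endref

\endRefs
\enddocument
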